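\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Weighted Efficient Domination for $H$-Free Chordal Graphs: A Dichotomy for All but Finitely Many Connected $H$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An {\em efficient dominating set} ({\em e.d.}) of a graph is a vertex set that meets every closed neighborhood exactly once. The complexity of the {\em Efficient Domination} (ED) problem, deciding whether an e.d.\ exists, is known on $H$-free graphs for every $H$. On $H$-free chordal graphs, polynomial time algorithms were known only for a few small graphs $H$ and their disjoint unions with edges.

We determine the complexity on $H$-free chordal graphs for all but finitely many connected graphs $H$, and for all diamond-free graphs $H$. The boundary consists of two infinite families $Q_k$ and $R_k$, each obtained from a clique by attaching short paths and one vertex with several neighbors in the clique. If $H$ is an induced subgraph of some $Q_k$ or $R_k$, then weighted ED is solvable in polynomial time. In all other cases covered, unweighted ED is NP-complete.
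\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $G=(V,E(G))$ has $n$ vertices. A vertex $v$ {\em dominates} its closed neighborhood $N[v]$. A {\em packing} is a set of vertices with pairwise disjoint closed neighborhoods, and an {\em efficient dominating set} ({\em e.d.}) is a packing that dominates $V$. These are the perfect codes of Biggs \cite{Biggs}. The ED problem is to decide whether $G$ has an e.d. In the weighted problem WED, we are also given $w:V\to\mathbb{N}\cup\{\infty\}$ and have to find an e.d.\ of minimum finite weight or report that there is none.

\medskip

We say that $G$ {\em contains} $H$ if $H$ is isomorphic to an induced subgraph of $G$; otherwise $G$ is {\em $H$-free}. A graph is {\em chordal} if it contains no cycle of length at least 4. The {\em diamond} is $K_4$ minus an edge, and $S_{i,j,k}$ is the tree formed by three paths with $i$, $j$ and $k$ edges and a common end.

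\medskip

Brandst\"adt and Mosca \cite{BM15} and, independently, Lokshtanov, Pilipczuk and van Leeuwen \cite{LPL} solved WED on $P_6$-free graphs in polynomial time. Together with \cite{BG}, this completed the dichotomy for $H$-free graphs. The hard instances for $P_7$-free graphs come from {\sc Exact Cover}: the elements form a clique, and the sets are attached to it. These instances are chordal, so it is natural to ask which induced subgraphs a hard family of chordal graphs must contain.

Brandst\"adt and Mosca took up this question in \cite{BM20}. They derived NP-completeness on $H$-free chordal graphs for a list of graphs $H$ from that reduction, and gave polynomial time algorithms when $H$ is the net, the extended gem or $S_{1,2,3}$. The case $H=P_6$ had been solved in \cite{BEF}, and by \cite{BG} one may add disjoint edges to $H$. As far as we know, no polynomial case with arbitrarily large connected $H$ was known.

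\medskip

In this paper we find all large polynomial cases. A {\em leg} at a vertex $x$ is a path $x\,s\,p$ on two new vertices $s,p$.

\begin{definition}
Let $k\ge 1$.
\begin{itemize}
\item[$(i)$] $Q_k$ consists of a clique $\{x_1,\ldots,x_k,z_1,z_2\}$, two legs at each $x_i$, one leg at each $z_j$, a vertex $h$ adjacent to $z_1$ and $z_2$, and a vertex adjacent only to $h$.
\item[$(ii)$] $R_k$ consists of a clique $\{x_1,\ldots,x_k,z_1,z_2,z_3\}$, two legs at each $x_i$, one leg at each $z_j$, and a vertex $h$ adjacent to $z_1$, $z_2$ and $z_3$.
\end{itemize}
\end{definition}

\begin{theorem}\label{poly}
For every fixed $k$, WED is solvable in polynomial time on $Q_k$-free chordal graphs and on $R_k$-free chordal graphs.
\end{theorem}

\begin{theorem}\label{hard}
Let $H$ be a graph that is contained in no $Q_k$ and in no $R_k$. Then ED is NP-complete on $H$-free chordal graphs, provided that at least one of the following holds:
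\begin{itemize}
\item[$(i)$] $H$ contains $K_7$;
\item[$(ii)$] $H$ is diamond-free;
\item[$(iii)$] more than $42$ vertices of $H$ lie in components with at least three vertices.
\end{itemize}
\end{theorem}

This gives a dichotomy for every connected $H$ with more than 42 vertices, and for every forest or block graph $H$. It is not a complete classification: up to components with at most two vertices, finitely many graphs $H$ are not covered. The cases $P_6$, net and $S_{1,2,3}$ are special cases of Theorem \ref{poly}. That theorem also includes minimum weight perfect matching, since the {\sc Exact Cover} reduction yields an $R_k$-free graph when all sets have two elements.

\medskip

Section \ref{secpoly} proves Theorem \ref{poly}. We process a clique tree. Where few disjoint conflicts cross a clique, linear algebra keeps the number of partial solutions polynomial. Where many cross, the absence of $Q_k$ or $R_k$ forces a matching-like structure. Section \ref{sechard} proves Theorem \ref{hard} using the known reduction and three new ones.

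\section{WED on $Q_k$-free and $R_k$-free chordal graphs in polynomial time}\label{secpoly}

Throughout this section, $k$ is fixed, $m:=2k+20$, and $G$ is a connected chordal graph. (The components of a disconnected graph can be treated separately.) We write $\alpha(U)$ for the largest size of an independent subset of $U$. MWIS stands for maximum weight independent set.

\subsection{Reducing WED to a packing problem}\label{secred}

A vertex $c$ is a {\em candidate} if $w(c)<\infty$ and, for all $h,h'\in V$, some packing contains $c$ and dominates $h$ and $h'$. Only packings of at most three vertices have to be tested, so the candidates can be found in polynomial time. Every e.d.\ of finite weight consists of candidates. We have:
\begin{equation}\label{pendant}
\begin{minipage}{0.85\textwidth}
If $c$ is a candidate, $z\in N(c)$ and $s\in N(z)\setminus N[c]$, then $s$ has a neighbor outside $N[z]$.
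\end{minipage}
\end{equation}

{\em Proof.} Take a packing that contains $c$ and a vertex $d$ dominating $s$. Then $d\neq c$, so $z\notin N[d]$. In particular $d\ne s$. $\diamond$

\medskip

Two distinct candidates {\em conflict} if their closed neighborhoods intersect. Let $\Gamma$ be the conflict graph on the candidates; its independent sets are the packings of candidates. We use the standard translation of WED to MWIS in the square of $G$ (see \cite{BFLM}), together with a tie-breaking term. Let $V=\{v_1,\ldots,v_n\}$, let $M$ exceed the sum of all finite weights, and put
\[
\mu(v_i):=2^{n+1}\bigl(M\,|N[v_i]|-w(v_i)\bigr)+2^i
\]
for every candidate $v_i$. Distinct sets have distinct $\mu$-weights. Let $I$ be the unique MWIS of $\Gamma$. If $G$ has an e.d.\ of finite weight, then $I$ is one of minimum weight. So it suffices to compute $I$.

\medskip

For a clique $E$ and $v\notin E$, let $\tr(v):=N(v)\cap E$ be the {\em trace} of $v$. Since $G$ is $C_4$-free, we have:
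\begin{equation}\label{nested}
\mbox{Adjacent vertices outside $E$ have traces that are comparable by inclusion.}
\end{equation}
In particular, suppose that $s\notin E$ has a nonempty trace and a neighbor $p$ that lies outside $N[z]$ for every $z\in\tr(s)$. Then $p\notin E$ and $\tr(p)=\emptyset$. We call such a vertex $p$ a {\em tip} of $s$.
\begin{equation}\label{arms}
\begin{minipage}{0.85\textwidth}
Let $s,s'\notin E$ be distinct and nonadjacent, with nonempty traces. Let $L$ consist of $s$ and at most one tip of $s$, and let $L'$ consist of $s'$ and at most one tip of $s'$. Then $L$ and $L'$ are disjoint, and there is no edge between them.
\end{minipage}
\end{equation}

{\em Proof.} Otherwise there is an induced $s$--$s'$ path whose inner vertices are tips. Together with a shortest $s$--$s'$ path whose inner vertices lie in $E$, it forms a chordless cycle of length at least 4. $\diamond$

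\subsection{Bundles and cores}

We fix a {\em clique tree} of $G$ \cite{Gavril}. This is a tree whose nodes $y$ correspond to the maximal cliques $K_y$ of $G$, such that for every vertex, the cliques containing it form a subtree.

A tree edge directed from $y'$ to $y''$ has the {\em separator} $S=K_{y'}\cap K_{y''}$. Its {\em branch} $B$ is the set of vertices that occur only in cliques on the side of $y''$. We have $N(B)\subseteq S$. By the maximality of $K_{y''}$, some vertex of $B$ is adjacent to all of $S$. The branches of the edges leaving a node $y$, called the {\em branches at $y$}, partition $V\setminus K_y$.

\begin{definition}
A {\em bundle at $y$} is a set $X\subseteq K_y$ of $m$ vertices, together with candidates $l_x,r_x\in N(x)\setminus K_y$ for all $x\in X$, such that:
\begin{itemize}
\item[$(i)$] the vertices $l_x$ are distinct and form a packing, and so do the vertices $r_x$;
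\item[$(ii)$] no branch at $y$ contains both a vertex $l_x$ and a vertex $r_{x'}$.
\end{itemize}
\end{definition}

By $(i)$, $x$ is the only neighbor of $l_x$ and of $r_x$ in $X$. By $(ii)$, $l_x$ and $r_x$ are distinct and nonadjacent. Hence, by (\ref{pendant}), each of them has a neighbor outside $N[x]$.

\begin{lemma}\label{key}
Let $X$ be a bundle, and let $S$ and $B$ be the separator and the branch of a directed tree edge. Suppose that there are
\begin{itemize}
\item[$(i)$] vertices $z_1,z_2,z_3\in S$ and a packing of three candidates $c_1,c_2,c_3\notin S\cup B$, where $c_j$ is adjacent to $z_j$ and has a neighbor outside $N[z_j]$, and
\item[$(ii)$] a set $X'\subseteq X\setminus(S\cup B)$ of at least $k+6$ vertices, each adjacent to all $z_j$ and to no $c_j$.
\end{itemize}
Then $G$ contains both $R_k$ and $Q_k$.
\end{lemma}

{\bf Proof.}
Since $\{c_1,c_2,c_3\}$ is a packing, the $z_j$ are distinct and $c_i$ is nonadjacent to $z_j$ for $i\neq j$. Each $z_j$ is dominated by at most one $l_x$ and at most one $r_x$. So there is a set $X''\subseteq X'$ of size $k$ such that, for $x\in X''$, neither $l_x$ nor $r_x$ dominates any $z_j$. Let $h\in B$ be adjacent to all of $S$. No vertex of $B$ has a neighbor in $X''\cup\{c_1,c_2,c_3\}$.

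\medskip

Take the clique $E=X''\cup\{z_1,z_2,z_3\}$. For $x\in X''$, the vertices $l_x$ and $r_x$ have trace $\{x\}$. The vertex $c_j$ has trace $\{z_j\}$, and $h$ has trace $\{z_1,z_2,z_3\}$. These vertices are pairwise nonadjacent: this is already known for the pairs $l_x,r_x$ and $h,c_j$, and follows from (\ref{nested}) for all other pairs. All of them except possibly $h$ have tips. By (\ref{arms}), $G$ contains $R_k$.

\medskip

To find $Q_k$, we claim:
\begin{equation}\label{good}
\begin{minipage}{0.85\textwidth}
There are $g\in B$ and $i\ne j$ such that $g$ is adjacent to $z_i$ and $z_j$ and has a neighbor outside $N[z_i]\cup N[z_j]$.
\end{minipage}
\end{equation}

{\em Proof.} Suppose not. Since $g=h$ fails, every neighbor of $h$ outside $N[z_j]$ is adjacent to the other two vertices $z_i$. Such a neighbor is not in $S$, so it lies in $B$. By (\ref{pendant}) applied to $c_2$, the vertex $h$ has a neighbor $p$ outside $N[z_2]$. Thus $p\in B$, and $p$ is adjacent to $z_1$ and $z_3$.

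As $c_1$ is a candidate, some packing contains $c_1$, a vertex $d$ dominating $h$, and a vertex $d'$ dominating $p$. Both $d$ and $d'$ differ from $c_1$, so both lie outside $N[z_1]$. In particular $d\neq h$ and $d'\ne p$. Hence $d$ is adjacent to $z_2$ and $z_3$. By (\ref{nested}) for the clique $\{z_1,z_2,z_3\}$, the distinct vertices $d$ and $p$ are nonadjacent. So $d'\ne d$, and therefore $d'\notin N[z_3]$. Now $g=p$ with its neighbor $d'$ satisfies (\ref{good}), a contradiction. $\diamond$

\medskip

Take $E=X''\cup\{z_i,z_j\}$. Then $g$ has trace $\{z_i,z_j\}$ and has a tip. As before, $g$, $c_i$, $c_j$ and the vertices $l_x,r_x$ for $x\in X''$ are pairwise nonadjacent. With their tips and $E$, they induce $Q_k$.
\qed

\medskip

From now on, $G$ is $Q_k$-free or $R_k$-free. Let $X$ be a bundle at $y$. Its {\em core} is the subtree of all nodes that can be reached from $y$ along edges whose separators contain at least three vertices of $X$. A vertex of $G$ is {\em central} if it lies in the clique of a core node. A {\em boundary edge} is a tree edge with exactly one end in the core, directed away from the core. The branches of the boundary edges partition the non-central vertices.

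\begin{lemma}\label{core}
For the core of every bundle $X$, the following hold:
\begin{itemize}
\item[$(i)$] A packing contains at most one central vertex.
\item[$(ii)$] Let $B$ be the branch of a boundary edge. There is no packing of three non-central candidates outside $B$, each of which conflicts with a candidate in $B$.
\end{itemize}
\end{lemma}

{\bf Proof.}
Let $X$ be a bundle at $y$. Consider an edge directed away from $y$, with separator $S$ and branch $B$. We first show:
\begin{equation}\label{gap}
|S\cap X|\le 2 \quad\mbox{or}\quad |X\setminus S|\le k+5 .
\end{equation}

{\em Proof.} Suppose not. There is a branch $B_0$ at $y$ with $S\cup B\subseteq K_y\cup B_0$. By symmetry, we may assume that $B_0$ contains no vertex $l_x$. Choose distinct $z_1,z_2,z_3\in S\cap X$, and put $c_j=l_{z_j}$ and $X'=X\setminus S$. Since $X\cap B=\emptyset$, Lemma \ref{key} applies, a contradiction. $\diamond$

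\medskip

$(i)$: By (\ref{gap}), the clique of every core node misses at most $k+5$ vertices of $X$. Since $m>2(k+5)$, any two such cliques intersect. Hence the closed neighborhoods of any two central vertices intersect.

\medskip

$(ii)$: Let $S$ be the separator of the boundary edge, and let $K$ be the clique at its end in the core. Suppose that $c_1,c_2,c_3$ is such a packing and that $c_j$ conflicts with the candidate $b_j\in B$. As $c_j\notin S\cup B$, the vertices $c_j$ and $b_j$ are nonadjacent and have a common neighbor $z_j\in S$. By (\ref{pendant}) applied to $b_j$, the vertex $c_j$ has a neighbor outside $N[z_j]$.

The separator of a boundary edge contains at most two vertices of $X$. So $|S\cap X|\le 2$, and every non-central vertex has at most two neighbors in $X$. Let $X'$ be the set of vertices in $(X\cap K)\setminus S$ that are adjacent to no $c_j$. Then
\[
|X'|\ge m-(k+5)-2-6\ge k+6 .
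\]
Since $X'\cup S\subseteq K$, Lemma \ref{key} applies, a contradiction.
\qed

\subsection{Pruning at narrow cuts}

A set $A\subseteq V(\Gamma)$ is {\em $q$-narrow} if, for all independent sets $L\subseteq A$ and $R\subseteq V(\Gamma)\setminus A$, the edges of $\Gamma$ between $L$ and $R$ include no matching of size $q$. The next lemma follows the rank-based approach of Bodlaender, Cygan, Kratsch and Nederlof \cite{BCKN}.

\begin{lemma}\label{rank}
Let $q$ be fixed, let $A$ be $q$-narrow, and let $\mathcal L$ be a list of independent subsets of $A$ that includes $I\cap A$. In time polynomial in $|\mathcal L|$ and the size of $(G,w)$, one can compute a sublist that includes $I\cap A$ and has size $n^{{\cal O}(1)}$. The exponent depends only on $q$.
\end{lemma}

{\bf Proof.}
Let $L\subseteq A$ and $R\subseteq V(\Gamma)\setminus A$ be independent, and consider the bipartite graph between them. Call a vertex {\em big} if it has degree at least $q$ in this graph. Let $f(L,R)$ be the number of big vertices plus the number of edges with no big end. Then $f(L,R)=0$ if and only if there is no edge between $L$ and $R$.

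Each side has fewer than $q$ big vertices, since otherwise a matching of size $q$ could be chosen greedily. By K\H{o}nig's theorem, fewer than $q^2$ edges have no big end. So $f(L,R)\le d:=q^2+2q$.

Let $d_L(v)$ and $d_R(v)$ be the numbers of $\Gamma$-neighbors of $v$ in $L$ and in $R$, and let $[\cdot]$ denote the indicator of a condition. With $a$ ranging over $A$ and $b$ over $V(\Gamma)\setminus A$,
\begin{align*}
f(L,R)={}&\sum_a [a\in L]\,[d_R(a)\ge q]+\sum_b [d_L(b)\ge q]\,[b\in R]\\
&+\sum_{ab\in E(\Gamma)}[a\in L,\ d_L(b)<q]\,[b\in R,\ d_R(a)<q].
\end{align*}
Thus, for fixed $R$, the number $f(L,R)$ is a linear function of a $0/1$ vector $u(L)$ of length at most $n+n^2$, and $u(L)$ does not depend on $R$. Let $\hat u(L)$ be the vector of all monomials of degree at most $d$ in the entries of $u(L)$. Then
\[
\varphi_R(L):=\prod_{i=1}^d\Bigl(1-\frac{f(L,R)}{i}\Bigr)
\]
is a linear function of $\hat u(L)$. It equals $1$ if $L\cup R$ is independent, and $0$ otherwise.

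Scan $\mathcal L$ by decreasing weight, and keep $L$ if $\hat u(L)$ is not in the rational span of the earlier vectors. The number of sets kept is at most the length of $\hat u$. For $R=I\setminus A$ we have $\varphi_R(I\cap A)=1$. By the maximality of $I$, we have $\varphi_R(L)=0$ for every heavier $L$. Hence $I\cap A$ is kept.
\qed

\subsection{Solving MWIS on $(S_{2,2,2},K_{1,4})$-free graphs}

A core will give rise to an instance of the following problem.

\begin{lemma}\label{mwis}
MWIS is solvable in polynomial time on $(S_{2,2,2},K_{1,4})$-free graphs.
\end{lemma}

We claim no novelty for this lemma. Chudnovsky and Rz\k{a}\.zewski \cite{CR} treat the wider setting of graphs without long claws and large induced bicliques. For completeness we derive it from two published results, by a recursion in the style of \cite{ACPR}.

\medskip

An {\em extended strip decomposition} of a graph $F$ consists of a graph $J$, a partition of $V(F)$ into possibly empty parts $\eta(x)$, $\eta(xy)$, $\eta(xyz)$ indexed by the vertices, edges and triangles of $J$, and {\em interfaces} $\eta(xy,x),\eta(xy,y)\subseteq\eta(xy)$. It is required that all edges between $\eta(xy,x)$ and $\eta(xz,x)$ are present for $y\neq z$, and that every other edge between different parts joins some $\eta(x)$ to $\eta(xy,x)$, or some $\eta(xyz)$ to $\eta(xy,x)\cap\eta(xy,y)$. In a {\em rigid} decomposition, all interfaces are nonempty. The {\em particles} are the sets $\eta(x)$ and $\eta(xyz)$ and, for every edge $xy$ in either orientation, the sets
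\[
\eta(xy)\setminus(\eta(xy,x)\cup\eta(xy,y)),\qquad
\eta(x)\cup(\eta(xy)\setminus\eta(xy,y)),
\]
\[
\eta(x)\cup\eta(y)\cup\eta(xy)\cup\bigcup_z\eta(xyz).
\]
We use the following results.
\begin{itemize}
\item[(A)] \cite{BMNP} Given an $S_{t,t,t}$-free graph $F$ with nonnegative vertex weights, one can find in polynomial time a set $P$ of at most $3t+11$ vertices and a rigid extended strip decomposition of $F-N[P]$ in which every particle has at most half of the total weight of $F$.
\item[(B)] \cite{CPPT} Given a weighted graph, an extended strip decomposition of it, and an MWIS of every particle, one can compute an MWIS of the graph in polynomial time, by weighted matching.
\end{itemize}

{\bf Proof of Lemma \ref{mwis}.}
Let $\Omega$ be the input graph. Then $\alpha(N[v])\le 3$ for every vertex $v$. Put $a:=250$. For $A\subseteq V(\Omega)$ with $\alpha(N(A))\le a$, the {\em table} of $A$ stores an MWIS of $A\setminus N(Y)$ for every independent set $Y\subseteq N(A)$. It has polynomial size.

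We show that the table of a nonempty set $A$ can be computed in polynomial time from the tables of pairwise disjoint proper subsets of $A$. Starting from $A=V(\Omega)$, the nonempty sets in this recursion form a laminar family. So there are only linearly many of them, and the lemma follows.

\medskip

If $\alpha(N(A))<a$, choose any $v\in A$. Then $\alpha(N(A\setminus\{v\}))\le a$, and the table of $A\setminus\{v\}$ yields that of $A$ by trying both choices for $v$.

\medskip

Now let $\alpha(N(A))=a$, and let $W\subseteq N(A)$ be an independent set of size $a$. Apply (A) with $t=2$ to $F=\Omega[A\cup N(A)]$, with weight $1$ on $W$ and $0$ elsewhere. Then $\alpha(N_F[P])\le 51$. For every vertex $x$ of degree one in $J$, with edge $xy$, move $\eta(x)$ into $\eta(xy)$ and make the interface $\eta(xy,x)$ empty. The result is still an extended strip decomposition. Every nonempty interface now lies in the neighborhood of a vertex of another interface, so it has $\alpha\le3$.

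Call the sets $\eta(x)$, $\eta(xyz)$ and $\eta(xy)\setminus(\eta(xy,x)\cup\eta(xy,y))$ {\em cells}. They are pairwise disjoint, and there are no edges between them. Each cell $C$ lies in one of the original particles, so $|C\cap W|\le a/2$. An independent subset of $N_F(C)\setminus N_F[P]$ is covered by at most three interfaces, so $\alpha(N_F(C))\le 60$.

An independent subset of $C\cap N(A)$ can be extended by $W\setminus N_F[C]$ to an independent subset of $N(A)$. Hence
\[
\alpha(C\cap N(A))\le |W\cap N_F[C]|\le a/2+60 .
\]
Since $N(C\cap A)\subseteq (C\cap N(A))\cup N_F(C)$, we obtain $\alpha(N(C\cap A))\le a/2+120<a$. In particular $C\cap A\neq A$. We compute the tables of all sets $C\cap A$ recursively.

\medskip

Given $Y$, try every independent set $Y'\subseteq (A\cap N_F[P])\setminus N(Y)$, and restrict the decomposition to $A\setminus(N_F[P]\cup N(Y\cup Y'))$. Every particle is a union of cells and a subset of at most two interfaces. An MWIS of the particle is found by trying all independent sets in that subset, which have size at most 6, and looking up the optimum of each cell in its table. By (B), we obtain an MWIS of the restricted graph. We add $Y'$ and keep the best result over all $Y'$.
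\qed

\subsection{The algorithm}

Root the clique tree at an arbitrary node. For a node $y$, let $A_y$ be the set of candidates that occur only in cliques of the subtree rooted at $y$. Call $y$ {\em rich} if it lies in the core of some bundle, and {\em poor} otherwise. Call $y$ {\em controlled} if it is the root, or if the edge between $y$ and its parent is, in one of its directions, a boundary edge of some core. We need two facts.
\begin{equation}\label{narrow}
\begin{minipage}{0.85\textwidth}
Let $y$ be poor, and let $A\subseteq V(\Gamma)$ contain all or none of the candidates of each branch at $y$. Then $A$ is $(m+2)$-narrow.
\end{minipage}
\end{equation}

{\em Proof.} Suppose that there is a matching of size $m+2$ between packings $L\subseteq A$ and $R\subseteq V(\Gamma)\setminus A$. Each packing has at most one vertex in $K_y$, so $m$ edges of the matching avoid $K_y$. The two ends of such an edge lie in different branches, so they have a common neighbor in $K_y$. These $m$ common neighbors are distinct because $L$ is a packing. They form a bundle at $y$, so $y$ is rich. $\diamond$

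\begin{equation}\label{cover}
\begin{minipage}{0.85\textwidth}
For every controlled node $y$, one can compute a set $T_y\subseteq V(\Gamma)$ with $\alpha(T_y)\le3$ in $\Gamma$ that meets every edge of $\Gamma$ between $A_y$ and $V(\Gamma)\setminus A_y$.
\end{minipage}
\end{equation}

{\em Proof.} For the root, take $T_y=\emptyset$. Otherwise, take a core for which the edge between $y$ and its parent is a boundary edge, with separator $S$ and branch $B$. Let $T_y$ consist of all central candidates and all candidates outside $B$ that conflict with a candidate in $B$. By Lemma \ref{core}, $\alpha(T_y)\le 3$.

If the boundary edge is directed towards $y$, then $A_y$ is the set of candidates in $B$. If it is directed away from $y$, then $V(\Gamma)\setminus A_y\subseteq S\cup B$, and all vertices of $S$ are central. In both cases $T_y$ meets all the required edges. $\diamond$

\bigskip

{\bf Algorithm WED for $Q_k$-free or $R_k$-free chordal graphs}

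\medskip

{\bf Given:} A connected chordal graph $G$ that is $Q_k$-free or $R_k$-free, with weights $w$.\\
{\bf Task:} Find an e.d.\ of minimum finite weight, or report that none exists.

\begin{itemize}
\item[(a)] Compute the candidates, $\Gamma$, $\mu$, a rooted clique tree, and all bundles with their cores.

\item[(b)] Going from the leaves to the root, compute a list $\mathcal L_y$ of packings in $A_y$ for every node $y$ that is poor or controlled:

\begin{itemize}
\item[(b.1)] {\bf If} $y$ is poor, with children $z_1,\ldots,z_d$, start with $\mathcal L=\{\emptyset\}$. For $j=1,\ldots,d$, replace $\mathcal L$ by the list of all packings $L\cup L'$ with $L\in\mathcal L$ and $L'\in\mathcal L_{z_j}$, and prune it by Lemma \ref{rank} with $A=A_{z_1}\cup\ldots\cup A_{z_j}$. Then extend the members of $\mathcal L$ in all possible ways to packings by adding at most one vertex of $A_y\cap K_y$. Prune with $A=A_y$ to obtain $\mathcal L_y$.

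\item[(b.2)] {\bf If} $y$ is rich, fix a core that contains $y$. Let $\mathcal Z$ be the set of descendants of $y$ that are not in this core but whose parent is. For every packing $Y\subseteq T_y$, put
\[
W:=(Y\cap A_y)\cup\bigl(A_y\setminus(T_y\cup N_\Gamma(Y))\bigr).
\]
For every set $C\subseteq W$ consisting of at most one central vertex, build a graph $\Omega$ as follows. Its vertices are the pairs $(z,L)$ such that $z\in\mathcal Z$, $L\in\mathcal L_z$, $L\subseteq W$ and $L\cup C$ is a packing. The weight of $(z,L)$ is $\mu(L)$. Distinct pairs $(z,L)$ and $(z',L')$ are adjacent if $z=z'$ or $L\cup L'$ is not a packing. Compute an MWIS of $\Omega$ by Lemma \ref{mwis}, and put the union of $C$ and the sets $L$ in this MWIS into $\mathcal L_y$.
\end{itemize}

\item[(c)] Take the heaviest member of the list of the root. Output it if it dominates $V$. Otherwise report that there is no e.d.\ of finite weight.
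\end{itemize}

{\bf Proof of Theorem \ref{poly}.}
{\em Correctness:} The required lists exist when they are used. In (b.2), every node of $\mathcal Z$ is controlled. In (b.1), a rich child of $y$ lies in a core that avoids $y$, so it is controlled.

\medskip

Next we check that $\Omega$ is $(S_{2,2,2},K_{1,4})$-free. For $z\in\mathcal Z$, call the vertices $(z,L)$ the {\em class} of $z$; every class is a clique. The set $A_z$ consists of the candidates in the branch of a boundary edge. So Lemma \ref{core} $(ii)$ gives:
\begin{equation}\label{thin}
\begin{minipage}{0.85\textwidth}
No three pairwise nonadjacent vertices of $\Omega$ outside a class all have a neighbor in that class.
\end{minipage}
\end{equation}
At most one leaf of an induced $K_{1,4}$ lies in the class of its center, so the other three would violate (\ref{thin}). In an induced $S_{2,2,2}$, at most one neighbor of the center lies in the class of the center. If there is one, replace it by the adjacent leaf, which is not in that class. Again we get three vertices that violate (\ref{thin}).

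\medskip

We now show by induction that $I\cap A_y\in\mathcal L_y$. In (b.1), this follows from (\ref{narrow}) and Lemma \ref{rank}, since $I$ has at most one vertex in $K_y$.

In (b.2), consider $Y=I\cap T_y$. Then $I\cap A_y\subseteq W$. Moreover, no $v\in W$ conflicts with a vertex $u\in I\setminus A_y$. This is clear if $v\in Y$. If $v\notin Y$, then $v\notin T_y$, so (\ref{cover}) would give $u\in Y$, contrary to $v\notin N_\Gamma(Y)$. Hence $I\cap A_y$ is the unique heaviest packing in $W$.

The set $A_y$ is the disjoint union of its central vertices and the sets $A_z$, $z\in\mathcal Z$. Let $C$ be the set of central vertices in $I\cap A_y$. By Lemma \ref{core} $(i)$, $|C|\le1$. By induction, the pairs $(z,I\cap A_z)$ form an independent set of $\Omega$. So the packing computed for $Y$ and $C$ lies in $W$ and is at least as heavy as $I\cap A_y$. Therefore it equals $I\cap A_y$.

For the root, $A_y=V(\Gamma)$. Thus step (c) finds $I$, and the output is correct by Subsection \ref{secred}.

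\medskip

{\em Time bound:} There are at most $n$ nodes and at most $n^{3m+1}$ bundles. A list from (b.1) has size $n^{{\cal O}(1)}$, with an exponent depending only on $k$. A list from (b.2) has size ${\cal O}(n^4)$ by (\ref{cover}). These bounds do not depend on the depth of the node, so every step takes polynomial time.
\qed

\section{NP-completeness for the other graphs $H$}\label{sechard}

\subsection{Four reductions}

Let $\mathcal S$ be a family of nonempty sets of at most three elements each. Let $F$ be a chordal graph on the ground set $\bigcup\mathcal S$ in which every member of $\mathcal S$ is a clique. The graph $G(F,\mathcal S)$ arises from $F$ by adding, for every $\sigma\in\mathcal S$, a {\em set vertex} $v_\sigma$ adjacent to the elements of $\sigma$, and a vertex $p_\sigma$ adjacent only to $v_\sigma$. This graph is chordal, and its cliques with more than four vertices lie in $F$. We have:
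\begin{equation}\label{exact}
G(F,\mathcal S)\mbox{ has an e.d.\ if and only if $\mathcal S$ has an exact cover.}
\end{equation}

{\em Proof.} An e.d.\ $D$ contains exactly one of $v_\sigma$ and $p_\sigma$ for every $\sigma$, and this vertex dominates $v_\sigma$. So $D$ contains no element, and the sets $\sigma$ with $v_\sigma\in D$ form an exact cover. Conversely, an exact cover yields an e.d.\ by choosing $v_\sigma$ for its members and $p_\sigma$ for all other sets. $\diamond$

\medskip

We start from an instance $(U,\mathcal T)$ of {\sc Exact Cover by 3-Sets} in which every element lies in one, two or three triples. This problem is NP-complete \cite[SP2]{GJ}. We choose $(F,\mathcal S)$ in four ways, and let $\mathcal G_1,\ldots,\mathcal G_4$ be the resulting classes of graphs $G(F,\mathcal S)$. The first is the standard reduction used in \cite{BM15,BM20}.

\medskip

{\bf Class $\mathcal G_1$.} $F$ is the complete graph on $U$, and $\mathcal S=\mathcal T$.

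\medskip

{\bf Class $\mathcal G_2$.} Take a clique $U'$ with an element $e_{u,\tau}$ for all $u\in\tau\in\mathcal T$ and an element $a_\tau$ for every $\tau\in\mathcal T$. Add further elements $h_u$ for $u\in U$ and $h_\tau$ for $\tau\in\mathcal T$, called {\em hubs}. The sets are $\{h_u,e_{u,\tau}\}$ for all $u\in\tau\in\mathcal T$ and, for every $\tau=\{u,u',u''\}$ with a fixed order of its elements,
\[
\{h_\tau,e_{u,\tau},e_{u',\tau}\},\qquad \{h_\tau,a_\tau\},\qquad \{a_\tau,e_{u'',\tau}\}.
\]
In $F$, a hub is adjacent exactly to the elements with which it shares a set. These are at most three elements of $U'$, so $F$ is chordal.

An exact cover uses either the second displayed set, in which case we call $\tau$ {\em chosen}, or the first and the third. So $\{h_u,e_{u,\tau}\}$ is used exactly when $\tau$ is chosen. Covering $h_u$ exactly once then means that $u$ lies in exactly one chosen triple.

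\medskip

{\bf Class $\mathcal G_3$.} Make $U$ a clique. For every $\tau=\{u_1,u_2,u_3\}$, add a triangle $x_1,x_2,x_3$ and elements $x_i'$ adjacent to $x_i$ for $i=1,2,3$. Join these six elements to all of $U$. Then $F$ is chordal. The sets for $\tau$ are $\{x_1,x_2,x_3\}$, $\{x_i,x_i'\}$ and $\{x_i',u_i\}$ for $i=1,2,3$.

There are two ways to cover the six new elements exactly. One covers precisely $\tau$ in $U$, and the other covers nothing in $U$.

\medskip

{\bf Class $\mathcal G_4$.} Number the elements of $U$ as $u_1,u_2,\ldots$ and make $U$ a clique. For every $\tau=\{u_{i_0},u_{i_1},u_{i_2}\}$, add new elements $w_p$ for all
\[
p\in\{r+3j : r\in\{0,1,2\},\ 0\le j\le 2i_r\}.
\]
Two new elements $w_p,w_q$ of the same triple are adjacent if $|p-q|\le3$, and $w_p$ is adjacent to $u_i$ if $p\ge 6i$. For one triple this is an interval graph, with intervals $[p-3,p]$ for $w_p$ and $[6i,\infty)$ for $u_i$. The graph $F$ is obtained by gluing these graphs along the clique $U$, so it is chordal.

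The sets for $\tau$ are $\{w_0,w_1,w_2\}$ and, for $r=0,1,2$, all pairs of consecutive elements in the sequence
\[
w_r,\ w_{r+3},\ \ldots,\ w_{r+6i_r},\ u_{i_r}.
\]
Each of these sequences has an odd number of new elements. So an exact cover of the new elements of $\tau$ covers nothing in $U$ if it uses $\{w_0,w_1,w_2\}$, and covers precisely $\tau$ in $U$ otherwise.

\medskip

In all four cases, $\mathcal S$ has an exact cover if and only if $\mathcal T$ has one. By (\ref{exact}), we obtain:

\begin{lemma}\label{four}
ED is NP-complete on each of $\mathcal G_1,\ldots,\mathcal G_4$.
\end{lemma}

\subsection{The graphs that occur in all four classes}

If no graph in some class $\mathcal G_i$ contains $H$, then ED is NP-complete on $H$-free chordal graphs by Lemma \ref{four}. So Theorem \ref{hard} follows from the next lemma.

\begin{lemma}
Suppose that $H$ is contained in a member of each of $\mathcal G_1,\ldots,\mathcal G_4$ and satisfies $(i)$, $(ii)$ or $(iii)$ of Theorem \ref{hard}. Then $H$ is contained in some $Q_k$ or $R_k$.
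\end{lemma}

{\bf Proof.}
Embed $H$ in a member of $\mathcal G_1$, and let $E$ be the clique of $H$ that is mapped into $U$. A {\em spoke} is a vertex of $H-E$ with a neighbor in $E$. It is {\em thick} if it has at least two neighbors in $E$. Every component of $H-E$ has at most two vertices and at most one spoke, and every spoke has at most three neighbors in $E$. A neighbor of a spoke outside $E$ is its {\em tip}. It suffices to prove the following, possibly after changing $E$:
\begin{equation}\label{shape}
\begin{minipage}{0.85\textwidth}
Every vertex of $E$ is adjacent to at most two spokes, at most one spoke is thick, and a spoke with three neighbors in $E$ has no tip.
\end{minipage}
\end{equation}
Indeed, $H$ is then contained in $Q_k$ or $R_k$ for large $k$, with the thick spoke, if any, in the role of $h$. Components of $H-E$ without a spoke are placed on legs of unused clique vertices.

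\medskip

If $|E|\le6$, then there are at most 18 spokes and 18 tips, so $(iii)$ fails. Condition $(i)$ fails as well, since a clique not contained in $E$ has at most four vertices. It therefore suffices to treat the case $|E|\ge7$ and the case that $H$ is diamond-free.

\medskip

{\em Case 1: $|E|\ge7$.} In each of the following embeddings we identify $H$ with its image. Then $E$ consists of elements, and every other vertex of $H$ has at most three neighbors in $E$.

\medskip

Embed $H$ in a member of $\mathcal G_2$. Hubs lie only in cliques of at most four vertices, so $E\subseteq U'$. No other vertex of $H$ lies in $U'$. The neighbors outside $U'$ of an element of $U'$ are covered by two cliques. Since spokes are pairwise nonadjacent, every vertex of $E$ is adjacent to at most two spokes.

A spoke with three neighbors in $E$ must be a hub, and all its neighbors in $U'$ lie in $E$. Each of its other neighbors is adjacent to one of these three. So this spoke has no tip.

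\medskip

Embed $H$ in a member of $\mathcal G_3$. Then $|E\cap U|\ge4$, so no element outside $E$ belongs to $H$. Hence thick spokes are set vertices. For the new elements of some triple, we have $E\subseteq U\cup\{x_1,x_2,x_3\}$ or $E\subseteq U\cup\{x_i,x_i'\}$. In the first case, only $\{x_1,x_2,x_3\}$ can have two elements in $E$. In the second, only $\{x_i,x_i'\}$ and $\{x_i',u_i\}$ can. Thus:
\begin{equation}\label{twothick}
\begin{minipage}{0.85\textwidth}
If $H$ has two thick spokes, then each has exactly two neighbors in $E$, and they have exactly one common neighbor in $E$.
\end{minipage}
\end{equation}

Finally, embed $H$ in a member of $\mathcal G_4$. The new elements in $E$ belong to one triple, and there are at most four of them. So $E_U:=E\cap U$ has at least three elements. We list the vertices outside $E$ that have exactly two neighbors in $E$.

An element of $U\setminus E$ has at least three neighbors in $E$. If $w_q\notin E$ is adjacent to a new element $w_p\in E$, then $q\ge p-3$. So $w_q$ misses at most one element of $E_U$, and again it has at least three neighbors in $E$. The elements $w_0,w_1,w_2$ have no neighbor in $U$, so they are not in $E$. This leaves three types:
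\begin{itemize}
\item[(a)] a new element whose neighbors in $E$ are the two elements of $E_U$ with the smallest indices;
\item[(b)] the set vertex of a set $\{w_p,w_{p+3}\}\subseteq E$;
\item[(c)] the set vertex of a set $\{w_{6i+r},u_i\}\subseteq E$, where $w_{6i+r}$ is the last new element of its sequence. Here $u_i$ has the largest index in $E_U$, since $w_{6i+r}$ is nonadjacent to $u_j$ for $j>i$.
\end{itemize}
Two vertices of type (a) have the same neighbors in $E$. A vertex of type (a) has no common neighbor in $E$ with one of type (b) or (c), since $|E_U|\ge3$. Two vertices of type (b) have no common neighbor in $E$, since $w_p$ and $w_{p+6}$ are nonadjacent. Neither do a vertex of type (b) and one of type (c), since $w_{6i+r-3}$ and $u_i$ are nonadjacent. There is at most one vertex of type (c).

So the configuration in (\ref{twothick}) does not occur, and $H$ has at most one thick spoke. This proves (\ref{shape}).

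\medskip

{\em Case 2: $H$ is diamond-free.} A thick spoke is then adjacent to all of $E$, and there is at most one. If there is one, add it to $E$; its tip, if any, becomes a spoke. Now no spoke is thick. If $|E|=1$ and there is a spoke, add one spoke to $E$ in the same way. Still no spoke is thick, and now $|E|\ge2$ or there are no spokes.

In a member of $\mathcal G_2$, every neighborhood is covered by three cliques. Hence $H$ is $K_{1,4}$-free. Three spokes at a vertex of $E$, together with that vertex and another vertex of $E$, would induce $K_{1,4}$. So (\ref{shape}) holds.
\qed

\section{Conclusion}

For all but finitely many connected graphs $H$, ED and WED on $H$-free chordal graphs are polynomial if $H$ is an induced subgraph of some $Q_k$ or $R_k$, and NP-hard otherwise. The restriction in Theorem \ref{hard} cannot simply be dropped. For example, the gem (a $P_4$ together with a vertex adjacent to all of it) occurs in no $Q_k$ or $R_k$, yet ED is polynomial on gem-free chordal graphs \cite{BM20}. The graphs $H$ that we leave undecided contain a diamond but no $K_7$, and have at most 42 vertices outside components of size one or two. Classifying them would complete the dichotomy. The exponent of our algorithm grows with $k$, and we have not tried to optimize it.

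\end{document}
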